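\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sm}{{\mathbb S}^m}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Prescription of Gauss curvature using an obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alexandrov's theorem on convex bodies with prescribed Gauss curvature measure, and of the strong Kantorovich duality for the cost $-\log\langle n,x\rangle$ on the sphere. We maximize Oliker's functional among the bodies lying between two concentric balls. A single one-sided variation both shows that the constraint is inactive when the inner ball is small and identifies the curvature of the maximizer. The proof needs no polyhedra, no coercivity estimate and no result from optimal transport.
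\end{abstract}

\maketitle

\section{Introduction}

This note is about finding a Euclidean convex body whose Gauss curvature, seen from an interior point, is a given measure on the sphere. We show that the known solution of this problem, and its counterpart in mass transport, follow quickly from a maximization problem over a compact family of bodies.

\subsection{Alexandrov's problem}

Let $B$ be the closed unit ball of $\R^{m+1}$, $m\geq 1$. Let $\sigma$ be the uniform probability measure on $\Sm=\partial B$, and $d$ the spherical distance. We write $\K$ for the family of compact convex subsets of $\R^{m+1}$ having $0$ as an interior point. The radial and support functions of $K\in\K$ are
\[
\rho_K(x)=\max\{s;\ sx\in K\},\qquad h_K(n)=\max_{y\in K}\,\langle n,y\rangle\qquad (x,n\in\Sm).
\]
Let $G_K(x)$ be the set of outer unit normals of $K$ at $\rho_K(x)x$. The \emph{Gauss curvature measure} of $K$ is the Borel probability measure
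\[
\mu_K(U)=\sigma(G_K(U)),\qquad U\subset\Sm .
\]
It does not change when $K$ is dilated about $0$.

A set $\omega\subset\Sm$ is called convex when it generates a convex cone. We put
\[
\omega_{\pi/2}=\{n\in\Sm;\ \langle n,x\rangle>0\text{ for some }x\in\omega\}.
\]

\begin{thm}[Alexandrov \cite{A42,A05}]\label{alex}
Let $\mu$ be a Borel probability measure on $\Sm$ such that
\begin{equation}\label{cond}
\mu(\omega)<\sigma(\omega_{\pi/2})\quad\text{for every nonempty closed convex set }\omega\subsetneq\Sm .
\end{equation}
Then $\mu=\mu_K$ for some $K\in\K$, and $K$ is unique up to dilations about $0$.
\end{thm}

Allowing non-closed $\omega$ gives the same condition, since a convex set $\omega\neq\Sm$ lies in a closed hemisphere and taking its closure does not change $\omega_{\pi/2}$.

\subsection{Optimal mass transport}

Set $c(n,x)=-\log\langle n,x\rangle$ if $\langle n,x\rangle>0$, and $c(n,x)=+\infty$ otherwise. Let $\Gamma(\sigma,\mu)$ be the set of \emph{plans}, that is, of probability measures on $\Sm\times\Sm$ with marginals $\sigma$ and $\mu$. Let $\A$ be the set of pairs $(\phi,\psi)$ of real Lipschitz functions on $\Sm$ with $\phi(n)+\psi(x)\leq c(n,x)$ for all $n,x$. The next statement goes back to Oliker \cite{O} and is the main result of Bertrand's paper \cite[Theorem 1.5]{B16}.

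\begin{thm}[Strong Kantorovich duality]\label{dual}
If $\mu$ satisfies \eqref{cond}, then
\begin{equation}\label{KD}
\max_{(\phi,\psi)\in\A}\Big\{\int\phi\,d\sigma+\int\psi\,d\mu\Big\}
=\min_{\Pi\in\Gamma(\sigma,\mu)}\int c\,d\Pi<+\infty .
\end{equation}
Every maximizing pair satisfies
\begin{equation}\label{conj}
\phi(n)=\min_{x'\in\Sm}\{c(n,x')-\psi(x')\},\qquad
\psi(x)=\min_{n'\in\Sm}\{c(n',x)-\phi(n')\}
\end{equation}
for all $n\in\Sm$ and all $x\in\supp\mu$. Any other maximizing pair equals $(\phi+s,\psi-s)$ on $\Sm\times\supp\mu$, for some $s\in\R$.
\end{thm}

Uniqueness has to be understood in this way, because subtracting $d(\cdot,\supp\mu)$ from $\psi$ produces another maximizer.

We also recover the two other results of \cite{B16}, Theorems 1.6 and 1.7 there. They play no role in the proofs of Theorems \ref{alex} and \ref{dual}.

\begin{thm}\label{finite}
A Borel probability measure $\mu$ on $\Sm$ satisfies \eqref{cond} if and only if $c\in L^\infty(\Pi)$ for some $\Pi\in\Gamma(\sigma,\mu)$.
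\end{thm}

\begin{thm}\label{map}
Let $\lambda=f\sigma$ and $\mu$ be probability measures on $\Sm$, and suppose that $c\in L^\infty(\Pi)$ for some $\Pi\in\Gamma(\lambda,\mu)$. Then exactly one plan in $\Gamma(\lambda,\mu)$ has minimal cost. It is $(\Id,T)_\sharp\lambda$, where almost everywhere
\begin{equation}\label{T}
T(n)=\frac{n-\nabla\phi(n)}{\sqrt{1+|\nabla\phi(n)|^2}}
=\exp_n\Big(-\frac{\arctan|\nabla\phi(n)|}{|\nabla\phi(n)|}\,\nabla\phi(n)\Big)
\end{equation}
for a Lipschitz $c$-concave function $\phi$.
\end{thm}

Here $\nabla$ is the gradient on the sphere, and $\phi$ is $c$-concave if \eqref{conj} holds for all $n$ and $x$ with some function $\psi$.

\subsection{Comments, earlier proofs, and organization of the paper}

Alexandrov first solved the problem for polyhedra, by a topological argument, and then approximated $\mu$ by atomic measures. Oliker \cite{O} kept the approximation but obtained the polyhedra variationally, from the functional
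\begin{equation}\label{J}
J(K)=\int\log\rho_K\,d\mu-\int\log h_K\,d\sigma .
\end{equation}
Bertrand \cite{B16} dispensed with polyhedra. He strengthens \eqref{cond} in two ways, builds a plan of bounded cost with the marriage lemma, and constructs a potential from chains in a $c$-cyclically monotone set. In \cite{B23} he extends this method to a weaker hypothesis, considered by Semenov \cite{Se} for discrete $\mu$.

The proof closest to ours is that of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ}, in which $\sigma$ may be any absolutely continuous measure. They maximize $J$ over all of $\K$. This requires a formula for the derivative of $J$ and, above all, estimates showing that the ratio of inner to outer radius stays away from $0$ along a maximizing sequence; see the account in \cite[Section 1]{Se}.

We never estimate $J$ on degenerating bodies. We maximize it under the constraint $\ep B\subset K\subset B$, where a maximizer exists by compactness. Pushing a piece of the boundary outwards shows that $\mu\leq\mu_K$ away from the outer obstacle. If the maximizers degenerated as $\ep\to0$, this inequality and Fatou's lemma would contradict \eqref{cond}. So the constraint is eventually inactive, and the same inequality gives $\mu=\mu_K$.

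To our knowledge this argument is new, but several of its ingredients are not. Imposing a constraint and removing it afterwards is a common variational device. Obtaining a transport map by varying a dual functional is an idea of Gangbo \cite{G}, and our variation is a one-sided analogue of Oliker's displacement of a vertex. Testing \eqref{cond} on the cone spanned by a degenerate limit belongs to the polyhedral proofs \cite{A05,O}. The passage from Theorem \ref{alex} to \eqref{KD} follows \cite{O}, and the gradient argument for uniqueness is that of \cite{McC} and \cite[Section 4.3]{B16}.

Apart from basic measure theory and convexity, we quote two results. The first is Rademacher's theorem that Lipschitz functions are differentiable almost everywhere. The second is Blaschke's theorem that the nonempty compact convex subsets of $B$ form a compact space for the Hausdorff distance, which is the uniform distance between support functions \cite[Section 1.8]{Sch}.

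Section \ref{exist} contains the existence part of Theorem \ref{alex}. Theorem \ref{dual} and the uniqueness of the body are proved in Section \ref{duality}. Section \ref{bounded} deals with Theorems \ref{finite} and \ref{map}.

\section{Proof of Alexandrov's theorem: the existence part}\label{exist}

\subsection{Preliminaries}

For $K\in\K$, the functions $\rho_K$ and $h_K$ are positive and Lipschitz, and
\begin{equation}\label{basic}
\rho_K(x)\langle n,x\rangle\leq h_K(n),\quad\text{with equality if and only if } n\in G_K(x).
\end{equation}
Each $n$ gives equality for some $x$, and each $x$ for some $n$. If the homogeneous extension of $h_K$ is differentiable at $n$, equality forces $\rho_K(x)x$ to be its Euclidean gradient at $n$. Hence for $\sigma$-a.e.\ $n$ there is only one such $x$. We call it $T_K(n)$, so that $\mu_K=(T_K)_\sharp\sigma$.

For $0<\ep<1$, let
\[
\K_\ep=\{K\in\K;\ \ep B\subset K\subset B\}.
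\]
This set is compact by Blaschke's theorem. If $K,L\in\K_\ep$ are at Hausdorff distance $\delta$, each is contained in $1+\delta/\ep$ times the other. So the functional $J$ in \eqref{J} is continuous on $\K_\ep$ and attains its maximum there. Note also that $J(sK)=J(K)$ for $s>0$.

\subsection{A one-sided variation}

The following lemma holds for every Borel probability measure $\mu$.

\begin{lemma}\label{push}
Let $K$ maximize $J$ on $\K_\ep$. Then $\mu(F)\leq\mu_K(F)$ for every compact set $F\subset\{\rho_K<1\}$. In particular, if $\rho_K<1$ everywhere, then $\mu=\mu_K$.
\end{lemma}

\begin{proof}
Assume $F\neq\emptyset$ and put $g(n)=\max_{x\in F}\rho_K(x)\langle n,x\rangle$. By \eqref{basic}, $g\leq h_K$, with equality exactly on $G_K(F)$. For small $s>0$, the convex hull $L$ of $K$ and of the points $e^s\rho_K(x)x$, $x\in F$, belongs to $\K_\ep$. Its support function is $\max(h_K,e^sg)$. Setting $E_s=\{g>e^{-s}h_K\}$, we therefore have
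\[
\log\rho_L\geq\log\rho_K+s\mathbf 1_F,\qquad \log h_L\leq\log h_K+s\mathbf 1_{E_s}.
\]
Thus $0\geq J(L)-J(K)\geq s\big(\mu(F)-\sigma(E_s)\big)$. As $s\downarrow0$, the sets $E_s$ decrease to $G_K(F)$, which gives $\mu(F)\leq\mu_K(F)$.

If $\rho_K<1$ everywhere, inner regularity yields $\mu\leq\mu_K$. Both are probability measures, so they are equal.
\end{proof}

\subsection{Removing the constraint}\label{remove}

Suppose now that $\mu$ satisfies \eqref{cond}. For $j\geq2$, let $K_j$ maximize $J$ on $\K_{1/j}$, and write $\rho_j,h_j$ for its radial and support functions. After enlarging $K_j$ by a dilation, we may assume that $\max\rho_j=1$. Along a subsequence, to which $j$ is restricted from now on, $K_j$ converges to a compact convex set $K_\infty$ containing $0$ and a unit vector. Let $h_\infty$ be its support function, and let $\omega$ be the closure of $\{y/|y|;\ y\in K_\infty\setminus\{0\}\}$. Then $\omega$ is nonempty, closed and convex, and
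\[
\omega_{\pi/2}=\{h_\infty>0\}.
\]

Fix $t\in(0,1)$ and apply Lemma \ref{push} to $F=\{\rho_j\leq t\}$. By \eqref{basic}, $h_j(n)\leq\rho_j(x)$ whenever $n\in G_{K_j}(x)$, so $G_{K_j}(F)\subset\{h_j\leq t\}$. Hence $\mu(\rho_j\leq t)\leq\sigma(h_j\leq t)$, that is,
\[
\sigma(h_j>t)\leq\mu(\rho_j>t).
\]
If $h_\infty(n)>t$, then $h_j(n)>t$ for all large $j$. If $\rho_j(x)>t$ for infinitely many $j$, then $tx\in K_\infty$, and so $x\in\omega$. Fatou's lemma, applied on each side, gives
\[
\sigma(h_\infty>t)\leq\liminf_j\sigma(h_j>t)\leq\limsup_j\mu(\rho_j>t)\leq\mu(\omega).
\]
Letting $t\downarrow0$, we obtain $\sigma(\omega_{\pi/2})\leq\mu(\omega)$. By \eqref{cond}, this forces $\omega=\Sm$, and therefore $h_\infty>0$ everywhere.

Since $h_j\to h_\infty$ uniformly, $\min h_j\geq2/j$ for large $j$. For such $j$, the body $K=\frac12K_j$ belongs to $\K_{1/j}$, maximizes $J$ there, and has $\rho_K\leq\frac12$. Lemma \ref{push} gives $\mu_K=\mu$. \qed

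\section{Proof of Theorem \ref{dual} and uniqueness of the body}\label{duality}

\subsection{The existence part}\label{cert}

Let $K\in\K$ be any body with $\mu_K=\mu$; we have just shown that there is one. Set
\[
\phi_K=-\log h_K,\qquad\psi_K=\log\rho_K,\qquad\Pi_K=(\Id,T_K)_\sharp\sigma\in\Gamma(\sigma,\mu).
\]
By \eqref{basic}, $(\phi_K,\psi_K)\in\A$, and $\phi_K(n)+\psi_K(x)=c(n,x)$ exactly when $n\in G_K(x)$. In particular, this pair satisfies \eqref{conj} for all $n$ and $x$, and $c\in L^\infty(\Pi_K)$. For all $(\phi,\psi)\in\A$ and $\Pi\in\Gamma(\sigma,\mu)$,
\begin{equation}\label{gap}
\int c\,d\Pi-\int\phi\,d\sigma-\int\psi\,d\mu=\int\big(c(n,x)-\phi(n)-\psi(x)\big)\,d\Pi(n,x)\geq0 .
\end{equation}
The right-hand side vanishes for $(\phi_K,\psi_K)$ and $\Pi_K$. Both are therefore optimal, and \eqref{KD} holds.

Moreover, \eqref{gap} shows that any optimal plan is concentrated on $\{(n,x);\ n\in G_K(x)\}$, hence on the graph of $T_K$. So $\Pi_K$ is the only optimal plan.

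\subsection{The uniqueness part}

Let $(\phi,\psi)$ be any maximizing pair. By \eqref{gap}, the compact set
\[
Z=\{(n,x);\ \phi(n)+\psi(x)=c(n,x)\}
\]
has full $\Pi_K$-measure. Its two projections are closed and have full measure for $\sigma$ and $\mu$ respectively. They thus contain $\Sm$ and $\supp\mu$, which proves \eqref{conj}.

For $\sigma$-a.e.\ $n$, both $\phi$ and $\phi_K$ are differentiable at $n$, and $(n,x)\in Z$ for $x=T_K(n)$. The functions $\phi-c(\cdot,x)$ and $\phi_K-c(\cdot,x)$ are then maximal at $n$, near which $c(\cdot,x)$ is smooth. Hence
\begin{equation}\label{grad}
\nabla\phi(n)=\nabla\phi_K(n)=\nabla_nc(n,x)=n-\frac{x}{\langle n,x\rangle}.
\end{equation}
The Lipschitz function $\phi-\phi_K$ has zero gradient almost everywhere on the connected manifold $\Sm$, so it is a constant $s$. By \eqref{conj}, $\psi=\psi_K-s$ on $\supp\mu$. This proves Theorem \ref{dual}.

Finally, let $L\in\K$ also satisfy $\mu_L=\mu$. By Section \ref{cert} applied to $L$, the pair $(\phi_L,\psi_L)$ is maximizing. Thus $\phi_L=\phi_K+s$ for some $s$, that is, $L=e^{-s}K$. This completes the proof of Theorem \ref{alex}. \qed

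\begin{remark}\label{ac}
Sections \ref{exist} and \ref{cert} use only one property of $\sigma$: it is a probability measure for which each $T_K$ is defined almost everywhere. They remain valid, word for word, if $\sigma$ is replaced throughout by an absolutely continuous probability measure $\lambda$. In particular, Section \ref{exist} also proves the existence theorem of \cite{BLYZZ} for such measures.
\end{remark}

\section{Plans of bounded cost}\label{bounded}

\subsection{Proof of Theorem \ref{finite}}\label{conv}

If \eqref{cond} holds, take $\Pi=\Pi_K$. Conversely, suppose that $d(n,x)\leq r<\pi/2$ for $\Pi$-a.e.\ $(n,x)$, and let $\omega$ be as in \eqref{cond}. Since $\omega$ lies in a closed hemisphere, $d(\cdot,\omega)$ takes every value in $[0,\pi/2]$. The open set $\{r<d(\cdot,\omega)<\pi/2\}$ is therefore nonempty, and
\[
\mu(\omega)\leq\sigma\big(d(\cdot,\omega)\leq r\big)<\sigma(\omega_{\pi/2}).
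\]
This is \eqref{cond}. \qed

\subsection{Proof of Theorem \ref{map}}

It suffices to find $K\in\K$ with $(T_K)_\sharp\lambda=\mu$. Indeed, by Remark \ref{ac} the unique optimal plan is then $(\Id,T_K)_\sharp\lambda$, the function $\phi_K$ is Lipschitz and $c$-concave, and solving \eqref{grad} for $x$ gives \eqref{T} with $\phi=\phi_K$.

When $f$ vanishes on an open set, the analogue of \eqref{cond} may fail, so we perturb the data. Choose $\delta\in(0,1/3]$ such that $\langle n,x\rangle\geq3\delta$ holds $\Pi$-a.e. For $0<\eta<1$, the plan
\[
\Pi_\eta=(1-\eta)\Pi+\eta\,(\Id,\Id)_\sharp\sigma
\]
has the same property. Denote its marginals by $\lambda_\eta$ and $\mu_\eta$, and the corresponding functional \eqref{J} by $J_\eta$. Since $\lambda_\eta$ charges every nonempty open set, the argument of Section \ref{conv} gives \eqref{cond} for $\lambda_\eta$ and $\mu_\eta$. By Remark \ref{ac}, there is $K_\eta\in\K$ with $(T_{K_\eta})_\sharp\lambda_\eta=\mu_\eta$, and it maximizes $J_\eta$ over all of $\K$. We call $\rho,h$ its radial and support functions, and normalize it by $\max\rho=\max h=1$.

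We bound $\min h$ from below independently of $\eta$. (For the measure $\sigma$, a bound of this kind is due to Treibergs \cite{Tr}.) Put $F_k=\{\rho\geq\delta^k\}$ for $k\geq0$. We claim that if $k\geq1$ and $\min h\leq\delta^k$, then some $x_k\in F_k$ is at Euclidean distance greater than $\delta$ from $F_{k-1}$. Otherwise, for $\Pi_\eta$-a.e.\ $(n,x)$ with $x\in F_k$, a point $x'\in F_{k-1}$ with $|x-x'|\leq\delta$ gives $h(n)\geq\rho(x')\langle n,x'\rangle\geq2\delta^k$. Together with $h\leq\rho\circ T_{K_\eta}$, this yields
\[
\lambda_\eta(h\geq\delta^k)\leq\mu_\eta(F_k)\leq\lambda_\eta(h\geq2\delta^k).
\]
But $h$ takes every value in $[\delta^k,1]$, so $\{\delta^k<h<2\delta^k\}$ is a nonempty open set and cannot be $\lambda_\eta$-null. The claim follows.

The sets $F_k$ increase, so the points $x_k$ are pairwise more than $\delta$ apart. Their number is therefore at most some $N=N(m,\delta)$. Hence $K_\eta\in\K_\ep$ with $\ep=\delta^{N+1}$.

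Along a sequence $\eta\to0$, the bodies $K_\eta$ converge to some $K\in\K_\ep$. Let $J_0$ be the functional of $\lambda$ and $\mu$. We have $J_\eta\to J_0$ pointwise on $\K$ and uniformly on $\K_\ep$, so $K$ maximizes $J_0$ over $\K$. Lemma \ref{push}, applied with $\lambda$ in place of $\sigma$ to $\frac12K\in\K_{\ep/2}$, gives $(T_K)_\sharp\lambda=\mu$. \qed

\end{document}
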